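\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pow}{\mathcal P}
\newcommand{\Nat}{\mathcal N}
\newcommand{\Sys}{\mathfrak S}
\newcommand{\Ind}{\mathrm{Ind}}

\title{Typical ambiguity can be true}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Quine's New Foundations (NF) rests on the idea that the types $X,\Pow(X),\Pow^2(X),\ldots$ all look alike. Holmes and Wilshaw proved this idea consistent. We show that it can be true, in ZF, of a set and its genuine power sets, and we find the exact strength of its being true. The existence of a set $X$ whose full type hierarchy is elementarily equivalent to the one over $\Pow(X)$ is equiconsistent with the existence of infinitely many indiscernibles for some $L_\theta$, where $\theta$ is an uncountable cardinal. The existence of a cardinal $\mathfrak m$ which satisfies the same $\Sigma_n$ formulas as $2^{\mathfrak m}$, for any fixed $n\geq2$, is equiconsistent with a measurable cardinal. We also strengthen Specker's disproof of Choice: NF refutes the Partition Principle, choice for well-ordered families, the Kinna--Wagner principle and multiple choice.
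\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introductory note}

This paper shows that the principle behind Quine's set theory NF \cite{nf} can hold of an actual set and its actual power sets. The principle is typical ambiguity: whatever is true of the hierarchy $X,\Pow(X),\Pow^2(X),\ldots$ should remain true when the bottom level is dropped. Specker showed that it contradicts Choice \cite{notac}, and that it is consistent with type theory exactly if NF is consistent \cite{ambiguity}. Jensen proved consistency in the presence of urelements \cite{nfu}. Holmes reduced the extensional problem to tangled type theory \cite{tangled}, and Holmes and Wilshaw solved it by building a model of that theory \cite{hw}.

The last step of their proof treats finitely many sentences at a time and then appeals to compactness. It yields a Henkin model, whose levels need not contain all subsets and whose well-orderings need not be well-founded. So it leaves open whether there can be a set $X$ of which the principle is simply true.

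We prove that there can, and that this is a large cardinal hypothesis. For the finite types, its exact strength is that of an infinite set of indiscernibles for a level of $L$ (theorem \ref{thm:finite}). In particular, it is consistent relative to an $\omega$-Erd\H{o}s cardinal that all stratified theorems of NF are true in a full type hierarchy. We can also make a cardinal indiscernible from its own exponential in the whole universe of ZF, for formulas of any fixed complexity. The exact strength of this is a measurable cardinal (theorem \ref{thm:measurable}).

The lower bounds come from studying the Hartogs numbers of the types. The same study reveals features shared by all models of NF, about which Holmes and Wilshaw ask in \cite[\S5.6]{hw}. Every type maps onto an ordinal far larger than any ordinal which injects into it. It follows that NF refutes several principles weaker than Choice (theorem \ref{thm:choice}). One is the Partition Principle, which was recently shown not to imply Choice in ZF \cite{pp}.

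The next section defines the notions involved and states the results precisely.

\subsection{Acknowledgements and sources}

The upper bounds depend on the model of \cite{hw}. Everything we take from it is collected in theorem \ref{thm:hw}. The closest earlier idea is Holmes's notion of a tangled web of cardinals, mentioned in the introduction of \cite{hw} and developed in earlier versions of that preprint. Such a web gives full hierarchies satisfying any finitely many instances of ambiguity, and the web of section \ref{ss:web} is modelled on it.

Replacing individuals by sets of generic subsets of a large regular cardinal is the idea of the Jech--Sochor theorem \cite[Chapter 6]{jechac}. Our version uses finite supports and partial isomorphisms in place of a permutation group. The passage from a shift to indiscernibles goes back to Silver \cite{silver}, and the use of a tail filter in section \ref{ss:lowermeas} is familiar from the theory of Prikry sequences. Lemma \ref{lem:fast} adapts Specker's parity argument, a version of which was carried out in type theory by Crabb\'e \cite{crabbe}. We claim no originality for the elementary inequalities of lemma \ref{lem:ineq}.

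\section{The relevant theories}

\subsection{The theory of types TST, and New Foundations}

TST has a sort, or type, for each natural number, with equality within each type and membership between consecutive types. Its axioms are all well-typed instances of extensionality and comprehension. For a sentence $\phi$, let $\phi^+$ be the result of raising every type by one. Amb is the scheme $\phi\leftrightarrow\phi^+$.

NF is the one-sorted theory obtained by erasing the types from the axioms of TST. A formula obtained by erasing types is called stratified. A model of NF gives a model of TST + Amb when its universe is used for every type. Conversely, every model of TST + Amb satisfies the same stratified sentences as some model of NF \cite{ambiguity}. TST + Amb refutes Choice and so proves Infinity \cite{notac}.

\subsubsection{Natural models}

\begin{definition}[ambiguous set]
The \emph{natural model} $\Nat(X)$ over a set $X$ is the model of TST whose type $n$ is $\Pow^n(X)$, with true membership between consecutive types. We call $X$ \emph{ambiguous} if $\Nat(X)\models\mathrm{Amb}$, that is, if $\Nat(X)\equiv\Nat(\Pow(X))$.
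\end{definition}

\begin{definition}[transfinitely ambiguous set]
The cumulative hierarchy over $X$, with the elements of $X$ treated as urelements, is given by
$$V_\alpha(X)=(X\times\{0\})\cup\bigcup_{\beta<\alpha}\bigl(\Pow(V_\beta(X))\times\{1\}\bigr).$$
It has a predicate for the urelements $(x,0)$, and the members of $(y,1)$ are the elements of $y$. We call $X$ \emph{transfinitely ambiguous} if $V_{\omega+\omega}(X)\equiv V_{\omega+\omega}(\Pow(X))$.
\end{definition}

Both notions depend only on the cardinal $|X|$. In ZF we take $|X|$ to be the set of all sets of least rank equinumerous with $X$.

\subsubsection{Historical remarks}

Rosser and Wang showed that NF itself has no standard model \cite{rw}: the ordinals of a model of NF are never well-founded. Their argument depends on identifying the types, and does not apply to TST + Amb. An ambiguous set is thus the nearest thing to a standard model for which one can hope.

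Large cardinals have appeared in this subject through unstratified axioms added to Jensen's theory; see \cite{strong,nfub}. No such axiom is used here. The strength comes from Amb alone, together with the requirement that the power sets be genuine.

\subsubsection{Hartogs and Lindenbaum numbers}

Write $A\preceq B$ if $A$ injects into $B$, and $A\preceq^*B$ if $A$ is empty or a surjective image of $B$. The Hartogs number $\aleph(A)$ is the least ordinal $\alpha$ with $\alpha\not\preceq A$. The Lindenbaum number $\aleph^*(A)$ is the least $\alpha$ with $\alpha\not\preceq^*A$. Without Choice we have the classical facts
\begin{equation}\label{eq:hartogs}
\aleph(A)\preceq\Pow^3(A),\qquad \aleph(A)\leq\aleph^*(A)\leq\aleph(\Pow(A)).
\end{equation}

\subsection{Statement of the results}

\begin{definition}
$\Ind$ is the assertion that, for some uncountable cardinal $\theta$, there is an infinite set of ordinals which are order indiscernibles for $(L_\theta,\in)$.
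\end{definition}

$\Ind$ follows from the existence of an $\omega$-Erd\H{o}s cardinal. We will see that it relativizes to $L$ and yields infinitely many inaccessible cardinals there.

\begin{theorem}[finite types]\label{thm:finite}
The following are equiconsistent.
\begin{enumerate}
\item ZF + there is an ambiguous set.
\item ZFC + $\Ind$.
\end{enumerate}
\end{theorem}

\begin{theorem}[all of set theory]\label{thm:measurable}
Fix $n\geq2$. The following are equiconsistent.
\begin{enumerate}
\item ZF + there is a cardinal $\mathfrak m$ such that $\mathfrak m$ and $2^{\mathfrak m}$ satisfy the same parameter-free $\Sigma_n$ formulas.
\item ZF + there is a transfinitely ambiguous set.
\item ZFC + there is a measurable cardinal.
\end{enumerate}
\end{theorem}

The assertion in (1) is a single sentence, written with the $\Sigma_n$ satisfaction predicate.

\begin{theorem}[failures of choice]\label{thm:choice}
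TST + Amb, and hence NF, refutes each of the following.
\begin{enumerate}
\item The Partition Principle: if $A\preceq^*B$ then $A\preceq B$.
\item Well-ordered choice: every well-orderable family of disjoint nonempty sets has a transversal.
\item The Kinna--Wagner principle and its iterates: for a fixed $k\geq1$, every set injects into $\Pow^k(W)$ for some well-orderable $W$.
\item Multiple choice, in the form: every set is the union of a well-orderable family of finite sets.
\item The universe is a surjective image of the product of a well-orderable set with the set of all singletons.
\end{enumerate}
\end{theorem}

Item (5) is a form of Blass's principle of small violations of choice \cite{blass}.

\subsection{Tangled type theory and the Holmes--Wilshaw model}

A model of tangled type theory TTT has a type $\tau_\alpha$ for each $\alpha$ below a limit ordinal, and a membership relation $E$ between $\tau_\gamma$ and $\tau_\beta$ whenever $\gamma<\beta$. Along every strictly increasing $\omega$-sequence of indices it must be a model of TST. The \emph{$\gamma$-extension} of $y\in\tau_\beta$ is $\{x\in\tau_\gamma:x\mathrel Ey\}$.

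\begin{theorem}[Holmes and Wilshaw]\label{thm:hw}
(ZFC) Let $\nu$ be inaccessible. There are disjoint sets $\tau_\alpha$ ($\alpha<\nu$) of size $\nu$, a relation $E$, groups $G_\alpha$ acting on $\tau_\alpha$, and homomorphisms $\pi\mapsto\pi_\gamma$ from $G_\beta$ to $G_\gamma$ for $\gamma<\beta$, with these properties whenever $\gamma<\beta<\alpha<\nu$.
\begin{description}
\item[(H1)] The $\tau_\alpha$ and $E$ form a model of TTT.
\item[(H2)] If $x\in\tau_\gamma$, $y\in\tau_\beta$ and $\pi\in G_\beta$, then $x\mathrel Ey$ iff $\pi_\gamma(x)\mathrel E\pi(y)$.
\item[(H3)] If $z\in\tau_\beta$, $Y\subseteq\tau_\gamma$, and $\pi_\gamma[Y]=Y$ for every $\pi\in G_\beta$ fixing $z$, then $Y$ is the $\gamma$-extension of an element of $\tau_\beta$.
\item[(H4)] $G_\beta$ has fewer than $\nu$ orbits on $\tau_\beta$.
\item[(H5)] If $x\in\tau_\gamma$ and $\pi\in G_\beta$, there is $\sigma\in G_\alpha$ with $(\sigma_\beta)_\gamma(x)=\pi_\gamma(x)$.
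\end{description}
\end{theorem}

We indicate where these facts are found, using the notation of \cite{hw}. Take the model with parameters $\lambda=\mu=\nu$ and $\kappa=\omega_1$, and let $G_\alpha$ be the group of $\alpha$-allowable permutations. (H1) and the sizes of the types are proved in \S\S4.4--4.6, and (H2) is part of the definitions in \S3.5. (H3) is the symmetric comprehension of \S3.6, applied to a support of $z$. (H4) holds because there are fewer than $\mu$ coding functions for each type (\S4.4), and elements with a common coding function lie in one orbit.

For (H5), the proof of the proposition in \S4.6 shows the following, for any $O\subseteq\tau_\gamma$: if $S$ is a strong $\alpha$-support of $\{\{g\}_\beta:g\in O\}_\alpha$, then its restriction $S_{(\beta)}$ is a $\beta$-support of $O_\beta$. Apply this to $O=\{(\sigma_\beta)_\gamma(x):\sigma\in G_\alpha\}$ with $S$ empty. The conclusion is that $\pi_\gamma[O]=O$ for all $\pi\in G_\beta$, which gives (H5).

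\section{Description of the model}

We work in ZFC. We first extract from theorem \ref{thm:hw} a structure whose axioms are first order, so that it survives both Prikry forcing and unions of elementary chains. We then describe a model of ZF built from any such structure.

\subsection{Tangled systems}

Suppose that sets $\tau_\alpha$ are given for $\alpha$ below a limit ordinal $\delta$.

\begin{definition}[paths, items and tuples]
A \emph{path} is a nonempty finite subset of $\delta$. An \emph{item} is a pair $(A,x)$ where $A$ is a path and $x\in\tau_{\min A}$. Its \emph{top} is $\max A$. An \emph{$\alpha$-tuple} is a finite sequence of items with top $\alpha$. If $\bar u$ is an $\alpha$-tuple and $B$ is a finite set of indices above $\alpha$, then $\bar u^{\uparrow B}$ is obtained by replacing each item $(A,x)$ with $(A\cup B,x)$.
\end{definition}

\begin{definition}[tangled system]\label{def:system}
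A \emph{tangled system of height $\delta$} consists of disjoint sets $\tau_\alpha\subseteq V_\delta$ ($\alpha<\delta$), a relation $E\subseteq\bigcup_{\gamma<\beta}\tau_\gamma\times\tau_\beta$, and an equivalence relation $\approx$ on tuples, satisfying the following.
\begin{description}
\item[(T1)] For $\gamma<\beta$, distinct elements of $\tau_\beta$ have distinct $\gamma$-extensions.
\item[(T2)] Equivalent tuples have the same list of paths. Suppose that $((A_i,x_i))_i\approx((A_i,y_i))_i$. If $A_j=A_i$, then $x_i=x_j$ iff $y_i=y_j$. If $A_j=A_i\setminus\{\min A_i\}$, then $x_i\mathrel Ex_j$ iff $y_i\mathrel Ey_j$.
\item[(T3)] If $\bar u\approx\bar v$ are $\alpha$-tuples and $u$ is an item with top $\alpha$, there is an item $v$ with $\bar uu\approx\bar vv$.
\item[(T4)] Let $\bar u,\bar v$ be $\alpha$-tuples of length $n$. Let $B$ lie above $\alpha$, with $|B|\geq2n+2$, and let $C$ be a finite set above $B$. If $\bar u^{\uparrow B}\approx\bar v^{\uparrow B}$, then $\bar u^{\uparrow(B\cup C)}\approx\bar v^{\uparrow(B\cup C)}$.
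\item[(T5)] Let $\bar u$ be an $\alpha$-tuple, and let $A$ be a path with maximum $\alpha$ whose two least elements are $\gamma<\beta$. On $\tau_\gamma$, put $x\sim y$ iff $\bar u(A,x)\approx\bar u(A,y)$. Then some subset $R\in V_\delta$ of $\tau_\gamma$ meets every class, and for every $R'\subseteq R$ the union of the classes meeting $R'$ is the $\gamma$-extension of an element of $\tau_\beta$.
\end{description}
\end{definition}

\begin{remark}\label{rk:firstorder}
Code the data as one predicate $\Sys\subseteq V_\delta$. Then being a tangled system is a first order property of $(V_\delta,\in,\Sys)$. By (T5), every union of $\sim$-classes is a $\gamma$-extension.
\end{remark}

\begin{proposition}\label{prop:exists}
For every inaccessible $\nu$ there is a tangled system of height $\nu$.
\end{proposition}

\begin{proof}
Copy the types of theorem \ref{thm:hw} into $V_\nu$. For $\pi\in G_\alpha$ and a path $A$ with maximum $\alpha$, let $\pi_A\in G_{\min A}$ be the result of applying the homomorphisms successively down $A$. Let $G_\alpha$ act on items with top $\alpha$ by $\pi(A,x)=(A,\pi_A(x))$, and let $\approx$ be the orbit relation on tuples. Then (T1) follows from (H1), (T2) follows from (H2), and (T3) is immediate.

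For the other two axioms we code tuples by single elements. Let $\bar u$ be an $\alpha$-tuple of length $n$, and let $B$ be a path above $\alpha$ with $|B|\geq2n$. First bring each entry up to $\tau_\alpha$ by taking iterated singletons along its own path. Then, working along $B$, form the nested Kuratowski pair of the $n$ results, inserting singletons to match types and to reach $\max B$. Call the result $c_B(\bar u)\in\tau_{\max B}$; for $n=0$ take the empty set. These elements exist by (H1). The coding is injective on tuples with a given list of paths, and it commutes with the group actions by (H2). So, if $\bar u$ and $\bar v$ have the same paths and $\pi\in G_{\max B}$, then
\begin{equation}\label{eq:code}
\pi(c_B(\bar u))=c_B(\bar v)\quad\text{iff}\quad\pi(\bar u^{\uparrow B})=\bar v^{\uparrow B}.
\end{equation}

For (T4) it suffices, by induction, to treat $C=\{\eta\}$. Let $\gamma<\beta$ be the two largest elements of $B$, and let $B'=B\setminus\{\beta\}$. Suppose that $\pi\in G_\beta$ sends $\bar u^{\uparrow B}$ to $\bar v^{\uparrow B}$. By (\ref{eq:code}), $\pi_\gamma$ sends $c_{B'}(\bar u)$ to $c_{B'}(\bar v)$. By (H5), so does $(\sigma_\beta)_\gamma$ for some $\sigma\in G_\eta$. By (\ref{eq:code}) again, $\sigma$ sends $\bar u^{\uparrow(B\cup C)}$ to $\bar v^{\uparrow(B\cup C)}$.

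For (T5), let $\bar u$ have length $n$. Choose $B$ above $\alpha$ of size $2n+2$, and let $\zeta<\eta$ be its two largest elements. If $c_B(\bar u(A,x))$ and $c_B(\bar u(A,y))$ are in the same $G_\eta$-orbit, then $x\sim y$. So there are fewer than $\nu$ classes by (H4), and a set $R\in V_\nu$ of representatives exists.

Let $Y$ be any union of classes. Let $Y'\subseteq\tau_\zeta$ consist of the iterated singletons of the elements of $Y$, taken along $(A\cup B)\setminus\{\eta\}$. If $\pi\in G_\eta$ fixes $c_B(\bar u)$, then $\pi_{\{\alpha\}\cup B}$ fixes $\bar u$. Hence $\pi_{A\cup B}$ preserves each class, and $\pi_\zeta[Y']=Y'$. By (H3), $Y'$ is the $\zeta$-extension of some $z\in\tau_\eta$. Now $Y$ is the set of those $x$ whose iterated singleton belongs to $z$. Comprehension along $A\cup B$ shows that $Y$ is the $\gamma$-extension of an element of $\tau_\beta$.
\end{proof}

\subsection{The web of a sequence}\label{ss:web}

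Fix a tangled system $\Sys$ of height $\delta$ and a strictly increasing sequence $s:\omega\to\delta$. For any such sequence $t$, let $t^+$ be $t$ with its first term deleted, and let $t^{+k}$ be the result of $k$ deletions. Let $\Sys^t$ be the structure for the language of TST whose type $i$ is $\tau_{t(i)}$, with membership $E$.

\begin{definition}[the web]
Let $[s]$ be the set of strictly increasing $t:\omega\to\delta$ such that $t^{+k}=s^{+m}$ for some $k$ and $m$. The \emph{web} $W$ is the union of the \emph{sorts} $W_t=\{t\}\times\tau_{t(0)}$, for $t\in[s]$. It carries the relation
$$(t,x)\mathrel\varepsilon(t',y)\quad\text{iff}\quad t'=t^+\text{ and }x\mathrel Ey.$$
Automorphisms of $W$ are required to preserve $\varepsilon$ and each sort.
\end{definition}

\subsection{The model of ZF}

\begin{definition}[the model]\label{def:model}
Let $\rho$ be the least uncountable regular cardinal greater than $|W|$. Let $\mathbb Q$ be the set of finite partial functions from $W\times\omega$ to $2^{<\rho}$, ordered by coordinatewise extension. A generic filter adds distinct sets $g_{w,i}\subseteq\rho$ for $(w,i)\in W\times\omega$. Put
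$$w^*=\{g_{w,i}:i<\omega\},\qquad X_t=\{w^*:w\in W_t\},\qquad\varepsilon^*=\{(w^*,z^*):w\mathrel\varepsilon z\}.$$
Let $\mathbf W=(\langle X_t:t\in[s]\rangle,\varepsilon^*)$. The model $N$ is $L(Z)$, where $Z$ is the transitive closure of $\{\mathbf W\}$.
\end{definition}

$N$ is an inner model of ZF in the generic extension. Each of its elements is definable in $N$ from ordinals, $Z$, and finitely many members of $Z$. Now $w^*$ is the unique element of $\bigcup_tX_t$ containing $g_{w,0}$. Hence each element of $N$ is definable in $N$ from $\mathbf W$ and finitely many ordinals, members of $[s]$, and sets $g_{w,i}$.

\begin{remark}\label{rk:tail}
The web, the poset $\mathbb Q$ and the canonical name for $\mathbf W$ depend only on $\Sys$ and $[s]$. In particular, they are the same for $s$ and for $s^+$. This is our reason for including every sequence in $[s]$, and not only the shifts of $s$.
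\end{remark}

\section{Verification that the model has an ambiguous set}

\subsection{The web has enough partial automorphisms}

If $w=(t,x)\in W$ and $t^{+k}=s^{+m}$, let $w_m$ be the item $(\{t(0),\ldots,t(k)\},x)$, which has top $s(m)$. It is defined for all large $m$, and it determines $w$. For a finite sequence $\bar w$ from $W$ we obtain tuples $\bar w_m$ for all large $m$, with $\bar w_{m+1}=\bar w_m^{\uparrow\{s(m+1)\}}$.

\begin{definition}
Put $\bar w\simeq\bar v$ iff $\bar w_m\approx\bar v_m$ for all sufficiently large $m$.
\end{definition}

By (T4), if $\bar w$ and $\bar v$ have length $n$ and $\bar w_m,\bar v_m$ are defined, then
\begin{equation}\label{eq:stable}
\bar w_{m'}\approx\bar v_{m'}\text{ for some }m'\geq m+2n+2\quad\text{implies}\quad\bar w\simeq\bar v.
\end{equation}

\begin{lemma}[back and forth]\label{lem:bf}
Suppose that $\bar w\simeq\bar v$. In any extension of the universe in which $W$ is countable, some automorphism of $W$ sends $\bar w$ to $\bar v$.
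\end{lemma}

\begin{proof}
By (T2), the map $\bar w\mapsto\bar v$ preserves sorts, equality and $\varepsilon$. Let $n$ be the length of $\bar w$, and let $w\in W$. Choose $m$ for which $(\bar ww)_m$ is defined, and then $m'\geq m+2n+4$ with $\bar w_{m'}\approx\bar v_{m'}$. By (T3) and (T2), there is $v$ of the same sort as $w$ with $(\bar ww)_{m'}\approx(\bar vv)_{m'}$. By (\ref{eq:stable}), $\bar ww\simeq\bar vv$. Since $\simeq$ is symmetric, it is a back-and-forth system, and the usual construction gives the automorphism.
\end{proof}

\begin{lemma}[invariant sets are present]\label{lem:full}
Let $Y\subseteq W_t$, and let $\bar c$ be a finite sequence from $W$. Suppose that $w\in Y$ and $\bar cw\simeq\bar cv$ imply $v\in Y$. Then $Y=\{w:w\mathrel\varepsilon z\}$ for a unique $z\in W_{t^+}$.
\end{lemma}

\begin{proof}
By (\ref{eq:stable}), for a large enough $m'$ and all $w,v\in W_t$, the relation $(\bar cw)_{m'}\approx(\bar cv)_{m'}$ implies $\bar cw\simeq\bar cv$. We may suppose that the common path $A$ of the items $w_{m'}$, $w\in W_t$, has at least two elements. Its least two are then $t(0)$ and $t(1)$. So $\{x:(t,x)\in Y\}$ is a union of classes of the relation which (T5) associates with $\bar c_{m'}$ and $A$. Existence follows from (T5) and uniqueness from (T1).
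\end{proof}

\subsection{The power sets are the intended ones}

\begin{theorem}[realization]\label{thm:real}
For each $t\in[s]$, the map $z^*\mapsto\{w^*:w\mathrel\varepsilon z\}$ is, in $N$, a bijection from $X_{t^+}$ onto $\Pow(X_t)$. Consequently $N\models|X_{t^+}|=2^{|X_t|}$, and the natural model over $X_t$ computed in $N$ is isomorphic to $\Sys^t$.

Moreover, every statement about $N$ whose parameters are ordinals and sets $X_t$ is decided by the empty condition.
\end{theorem}

\begin{proof}
Let $F\subseteq W\times\omega$ be finite. An \emph{$F$-statement} is an assertion that $N$ satisfies a formula with parameters among $\mathbf W$, ordinals, members of $[s]$, sets $w^*$, and sets $g_c$ with $c\in F$. All of these are given their canonical names.

\begin{enumerate}
\item \emph{If $p$ forces an $F$-statement, then so does $p\restriction F$.} Let $q$ extend $p\restriction F$. Choose a permutation of $W\times\omega$ which preserves first coordinates, fixes $F$ pointwise, and moves $\mathrm{dom}(p)\setminus F$ off $\mathrm{dom}(q)$. The induced automorphism of $\mathbb Q$ fixes all the names in the statement, and sends $p$ to a condition compatible with $q$. So $q$ does not force the negation.

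Taking $F$ empty proves the last assertion of the theorem.

\item \emph{Every subset of $X_t$ in $N$ is the copy of a set in the ground model.} Such a subset has the form $\{w^*\in X_t:\phi(w^*)\}$, where the remaining parameters of $\phi$ are $\mathbf W$, ordinals, members of $[s]$, and the $g_c$ for $c$ in a finite set $F$. By (1), any condition with domain $F$ has an extension with domain $F$ deciding a given instance $\phi(w^*)$. Descending sequences of fewer than $\rho$ such conditions have lower bounds, and $|W|<\rho$. By density, the generic filter contains a condition $p$ with domain $F$ which decides $\phi(w^*)$ for every $w\in W_t$. Our subset is then $\{w^*:w\in Y\}$, where
$$Y=\{w\in W_t:p\Vdash\phi(w^*)\}$$
is in the ground model.

\item \emph{The set $Y$ is invariant.} Let $\bar c$ list the first coordinates of the members of $F$. Suppose that $w\in Y$ and $\bar cw\simeq\bar cv$. Pass to a generic extension $V[h]$ in which $W$ is countable, keeping the same poset $\mathbb Q$. A filter generic over $V[h]$ is also generic over $V$, and $N$ is computed from $\mathbf W$ absolutely. So any $F$-statement forced by $p$ over $V$ is forced by $p$ over $V[h]$.

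By lemma \ref{lem:bf}, $V[h]$ contains an automorphism $\sigma$ of $W$ fixing $\bar c$ and sending $w$ to $v$. The permutation $(u,i)\mapsto(\sigma(u),i)$ induces an automorphism of $\mathbb Q$. It fixes $p$ and the names for the remaining parameters of $\phi$, and it sends the name for $w^*$ to the name for $v^*$. Thus $p$ forces $\phi(v^*)$ over $V[h]$. Since $p$ decides $\phi(v^*)$ over $V$, it must force it there too. So $v\in Y$.
\end{enumerate}

By lemma \ref{lem:full}, $Y=\{w:w\mathrel\varepsilon z\}$ for some $z\in W_{t^+}$. So the map in the theorem is onto $\Pow(X_t)^N$. It belongs to $N$ because $\varepsilon^*$ does, and it is injective by (T1). Applying this to $t,t^+,t^{+2},\ldots$ gives the isomorphism with $\Sys^t$.
\end{proof}

It remains to choose $\Sys$ and $s$ so that $s$ cannot be told from $s^+$.

\subsection{A measurable cardinal suffices}

Let $U$ be a normal measure on $\kappa$. We use three standard facts about the associated Prikry forcing, whose conditions are pairs $(a,A)$ with $a$ a finite increasing sequence and $A\in U$ \cite[Chapter 21]{jech}. It does not change $V_\kappa$. Every statement of its forcing language is decided by a condition $(\emptyset,A)$. An increasing $\omega$-sequence in $\kappa$ is generic iff it is eventually in each member of $U$ (Mathias \cite{mathias}). The filter determined by a generic sequence contains $(\emptyset,A)$ iff all the terms of the sequence lie in $A$.

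\begin{proposition}\label{prop:uppermeas}
Suppose that $\kappa$ is measurable, and let $\Phi(x,k)$ be a formula of set theory. Some generic extension has an inner model $N$ of ZF with a cardinal $\mathfrak m$ such that
$$N\models(\forall k\in\omega)\,\bigl(\Phi(\mathfrak m,k)\leftrightarrow\Phi(2^{\mathfrak m},k)\bigr).$$
\end{proposition}

\begin{proof}
Fix a tangled system $\Sys$ of height $\kappa$. By remark \ref{rk:firstorder}, it is still a tangled system in a Prikry extension $V[s]$. There we can perform the construction of definition \ref{def:model}. Let $\Psi(s,k)$ say that the empty condition of the resulting poset $\mathbb Q$ forces $N\models\Phi(|X_s|,k)$.

For each $k\in\omega$ choose $A_k\in U$ such that $(\emptyset,A_k)$ decides $\Psi(\dot s,k)$. Let $A=\bigcap_kA_k\in U$, and take a Prikry sequence $s$ all of whose terms lie in $A$. Then $s^+$ is another such sequence, and $V[s^+]=V[s]$. Both generic filters contain $(\emptyset,A)$, so
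$$V[s]\models\Psi(s,k)\leftrightarrow\Psi(s^+,k)\qquad\text{for every }k.$$

By remark \ref{rk:tail}, these statements concern the same poset and the same model $N$. Force with that poset. By theorem \ref{thm:real}, the empty condition decides both $\Phi(|X_s|,k)$ and $\Phi(|X_{s^+}|,k)$ in $N$, so they have the same truth value. The same theorem gives $|X_{s^+}|=2^{|X_s|}$ in $N$. Take $\mathfrak m=|X_s|$.
\end{proof}

\subsection{Indiscernibles suffice}

Under $\Ind$ there may be no room above the indiscernibles in which to carry out the construction of \cite{hw}. We therefore obtain our system as the union of a chain. The next two lemmas are theorems of ZF, and will be used again for the lower bound.

\begin{lemma}[critical sequences]\label{lem:crit}
Let $\theta$ be an uncountable cardinal of $L$, and let $K\prec_{\Sigma_1}L_\theta$. Suppose that $j:K\to K$ moves an ordinal, and that $L_\theta\models\phi(\bar a)\leftrightarrow\phi(j\bar a)$ for all $\Sigma_1$ formulas $\phi$ and all $\bar a$ from $K$. Let $\kappa_0$ be the least ordinal moved, and put $\kappa_{n+1}=j(\kappa_n)$ and $\delta=\sup_n\kappa_n$.

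Then the $\kappa_n$ form an increasing sequence of cardinals inaccessible in $L$, with $L_{\kappa_n}\prec L_\delta$. For all $m,r$, all formulas $\phi$ and all $a\in L_{\kappa_m}$,
\begin{equation}\label{eq:shift}
L_\delta\models\phi(a,\kappa_m,\ldots,\kappa_{m+r-1})\leftrightarrow\phi(a,\kappa_{m+1},\ldots,\kappa_{m+r}).
\end{equation}
In particular, the $\kappa_n$ are order indiscernibles for $L_\delta$.
\end{lemma}

\begin{proof}
Assertions of the form $L_\beta\models\phi(\bar a)$ are $\Delta_1$ over $L_\theta$, so $j$ preserves them. Since $j$ is order preserving on the ordinals of $K$, the $\kappa_n$ increase. Since $j$ fixes $\omega$ and commutes with the successor operation, $\kappa_0$ is a limit ordinal above $\omega$.

Suppose that $\kappa_0$ is singular in $L$. Then there is a cofinal map $f:\alpha\to\kappa_0$ with $\alpha<\kappa_0$ in $L_\theta$, and hence one in $K$. The map $j(f):\alpha\to\kappa_1$ is cofinal, so $j(f)(\xi)>\kappa_0$ for some $\xi\in K\cap\alpha$. But $j(f)(\xi)=j(f(\xi))=f(\xi)<\kappa_0$. Thus $\kappa_0$ is regular in $L$.

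If $L_{\kappa_0}$ had a largest cardinal $\alpha$, then $\alpha\in K$ and $j(\alpha)=\alpha$. So $\alpha$ would be the largest cardinal of $L_{\kappa_1}$, although $\kappa_0$ is a larger one. Thus $\kappa_0$ is a regular limit cardinal in $L$, hence inaccessible there. Regularity is $\Pi_1$, so both properties pass to every $\kappa_n$.

Each $a\in K\cap L_{\kappa_0}$ is fixed by $j$, because its position in the canonical well-ordering of $L$ is an ordinal in $K\cap\kappa_0$. Consequently, for every $a\in L_{\kappa_0}$,
$$L_{\kappa_r}\models\phi(a,\kappa_0,\ldots,\kappa_{r-1})\quad\text{iff}\quad L_{\kappa_{r+1}}\models\phi(a,\kappa_1,\ldots,\kappa_r),$$
since a counterexample could be found in $K$. That this holds for all $a\in L_{\kappa_0}$ is a $\Delta_1$ assertion about $\kappa_0,\ldots,\kappa_{r+1}$. Applying $j^m$, we obtain it with every index raised by $m$. The case $r=0$ gives $L_{\kappa_m}\prec L_{\kappa_{m+1}}$, whence $L_{\kappa_m}\prec L_\delta$. The general case then gives (\ref{eq:shift}).

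Finally, (\ref{eq:shift}) allows us to raise by one the indices in any final segment of an increasing tuple of $\kappa_n$'s, with the earlier entries coded in $a$. Every increasing $r$-tuple is reached from $(\kappa_0,\ldots,\kappa_{r-1})$ by such moves.
\end{proof}

\begin{lemma}\label{lem:down}
If $\theta$ is an uncountable cardinal of $L$ and $L_\theta$ has an infinite set of ordinal indiscernibles, then $L\models\Ind$.
\end{lemma}

\begin{proof}
The tree of finite increasing sequences of ordinals indiscernible for $L_\theta$ belongs to $L$. It has an infinite branch, so it has no rank function in $L$. Hence it has an infinite branch in $L$.
\end{proof}

\begin{proposition}\label{prop:upperfin}
If $\Ind$ holds, then some generic extension of $L$ has an inner model of ZF with an ambiguous set.
\end{proposition}

\begin{proof}
By lemma \ref{lem:down} we may work in $L$. Let $\alpha_0<\alpha_1<\cdots$ be indiscernibles for $L_\theta$, and let $K$ be their Skolem hull. The shift $\alpha_n\mapsto\alpha_{n+1}$ extends to an elementary map $j:K\to K$. Take $\kappa_n$ and $\delta$ from lemma \ref{lem:crit}. Note that $V_{\kappa_n}=L_{\kappa_n}$ and $V_\delta=L_\delta$.

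For inaccessible $\nu<\delta$, let $\Sys_\nu$ be the first tangled system of height $\nu$ in the well-ordering of $L$. It exists by proposition \ref{prop:exists}, and it is uniformly definable from $\nu$ in $L_\delta$. By (\ref{eq:shift}) with $r=1$,
$$(L_{\kappa_m},\in,\Sys_{\kappa_m})\prec(L_{\kappa_{m+1}},\in,\Sys_{\kappa_{m+1}}).$$
Let $(L_\delta,\in,\Sys)$ be the union of this chain. By remark \ref{rk:firstorder}, $\Sys$ is a tangled system of height $\delta$.

Let $s(n)=\kappa_n$, and let $\phi$ be a sentence of TST using only types below $r$. By elementarity, $\Sys^s\models\phi$ iff $\phi$ holds in $\Sys_{\kappa_r}$ along $\kappa_0,\ldots,\kappa_{r-1}$. By (\ref{eq:shift}), this is equivalent to its holding in $\Sys_{\kappa_{r+1}}$ along $\kappa_1,\ldots,\kappa_r$. That in turn is equivalent to $\Sys^{s^+}\models\phi$. So $\Sys^s\models\mathrm{Amb}$, and by theorem \ref{thm:real} the set $X_s$ is ambiguous in $N$.
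\end{proof}

\section{Verification that the large cardinals are needed}

In this section we work in ZF. For any set $Y$, put $\theta_n(Y)=\aleph(\Pow^n(Y))$. This sequence is nondecreasing, and (\ref{eq:hartogs}) gives $\theta_n(Y)<\theta_{n+3}(Y)$. Replacing $Y$ with $\Pow(Y)$ deletes its first term.

We use the usual coding of ordinals by well-orderings. If $\gamma\preceq A$, then a structure such as $L_\gamma$ has a copy on a subset of $A$, when $\gamma$ is infinite. The property of being such a copy, and truth in the copy, can be expressed by quantifying over finitely many iterated power sets of $A$.

\subsection{An ambiguous set gives indiscernibles}

\begin{proposition}\label{prop:lowerfin}
If there is an ambiguous set, then $L\models\Ind$.
\end{proposition}

\begin{proof}
Let $X$ be ambiguous, and write $\theta_n$ for $\theta_n(X)$. The set $X$ is infinite, so $\theta_2>\omega$. The assertions $\theta_n>\omega$ and $\theta_n<\theta_{n+1}$ are expressed by sentences of TST, and raising types raises $n$. Each holds for some $n$, hence for all $n$. So the $\theta_n$ are strictly increasing uncountable cardinals. Let $\theta$ be their supremum.

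Since $\theta_n\preceq\Pow^{n+3}(X)$, the assertion $L_{\theta_n}\models\phi(\theta_0,\ldots,\theta_{n-1})$ is also expressed in $\Nat(X)$, by a sentence which does not depend on $X$. Ambiguity gives
\begin{equation}\label{eq:amb}
L_{\theta_n}\models\phi(\theta_0,\ldots,\theta_{n-1})\quad\text{iff}\quad L_{\theta_{n+1}}\models\phi(\theta_1,\ldots,\theta_n).
\end{equation}

Let $K_n\prec L_{\theta_n}$ be the set of elements definable there from $\theta_0,\ldots,\theta_{n-1}$. Then $K_n\subseteq K_{n+1}$. Since $\theta_n$ is an uncountable cardinal of $L$, we have $L_{\theta_n}\prec_{\Sigma_1}L_\theta$. So $K=\bigcup_nK_n\prec_{\Sigma_1}L_\theta$.

If $a$ is defined in $L_{\theta_n}$ from $\theta_0,\ldots,\theta_{n-1}$, let $j(a)$ be the element given by the same definition in $L_{\theta_{n+1}}$ from $\theta_1,\ldots,\theta_n$. Any two definitions can be compared inside a later $L_{\theta_{n'}}$, so (\ref{eq:amb}) shows that $j:K\to K$ is well defined. For $\bar a$ from $K_n$ it also shows that $L_{\theta_n}\models\phi(\bar a)$ iff $L_{\theta_{n+1}}\models\phi(j\bar a)$. Hence $j$ preserves $\Sigma_1$ truth in $L_\theta$ in both directions. Also $j(\theta_0)=\theta_1$.

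Lemma \ref{lem:crit} now supplies infinitely many indiscernibles for some $L_\delta$, where $\delta$ is a limit of cardinals inaccessible in $L$. Apply lemma \ref{lem:down}.
\end{proof}

Propositions \ref{prop:upperfin} and \ref{prop:lowerfin} prove theorem \ref{thm:finite}.

\subsection{A transfinitely ambiguous set gives a measure}\label{ss:lowermeas}

\begin{proposition}\label{prop:lowermeas}
If there is a transfinitely ambiguous set, then there is an inner model of ZFC with a measurable cardinal.
\end{proposition}

\begin{proof}
For any set $Y$, define
$$\delta=\sup_n\theta_n(Y),\qquad\gamma=\aleph(\Pow(\delta)),$$
$$F=\{A\subseteq\delta:\theta_n(Y)\in A\text{ for all but finitely many }n\}.$$
These three objects are unchanged when $Y$ is replaced with $\Pow(Y)$. The filter $F$ contains every final segment of the limit ordinal $\delta$. We regard $L_\gamma[F]$ as having a predicate for $F$.

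The structure $V_{\omega+\omega}(Y)$ is closed under power sets. It can define its copy of the sequence $\langle\Pow^n(Y):n<\omega\rangle$, and the union $A$ of that sequence. By (\ref{eq:hartogs}), $\delta\preceq\Pow^3(A)$ and $\gamma\preceq\Pow^7(A)$. So for each $\phi$ and $n$, the assertion
$$L_\gamma[F]\models\phi(\delta,\theta_n(Y))$$
is expressed in $V_{\omega+\omega}(Y)$ by a sentence independent of $Y$.

Now take $Y=X$ to be transfinitely ambiguous, and write $\theta_n$ for $\theta_n(X)$. Comparing $X$ with $\Pow(X)$, we find that
\begin{equation}\label{eq:const}
\text{the truth value of }L_\gamma[F]\models\phi(\delta,\theta_n)\text{ does not depend on }n.
\end{equation}

The model $L[F]$ satisfies ZFC and contains $U=F\cap L[F]$. Every function $f:\delta\to\omega$ in $L[F]$ belongs to $L_\gamma[F]$. To see this, work in $L[F]$ and choose a limit level containing $f$ and all subsets of $\delta$. Take an elementary submodel of size $2^\delta$ containing $f$ and all those subsets. Its collapse fixes them, so it is a level $L_\eta[F]$ containing $f$, with $\eta<(2^\delta)^+$. This successor, computed in $L[F]$, is at most $\gamma$.

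We claim that each such $f$ is constant on a set in $U$. Otherwise let $f$ be the first counterexample in the canonical well-ordering of $L[F]$. It is definable from $\delta$ in $L_\gamma[F]$. Put $k=f(\theta_0)$. The natural number $k$ is definable, so (\ref{eq:const}) gives $f(\theta_n)=k$ for every $n$. Then $f^{-1}\{k\}\in U$, a contradiction.

By the claim, $U$ is a countably complete ultrafilter in $L[F]$. It is nonprincipal because it contains the final segments. So $L[F]$ has a measurable cardinal.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:measurable}]
To pass from (3) to (1), apply proposition \ref{prop:uppermeas} with $\Phi(x,k)$ saying that $x$ satisfies the $k$th $\Sigma_n$ formula.

Next, (1) implies (2). For each sentence $\phi$, the property ``$V_{\omega+\omega}(X)\models\phi$ for some $X\in\mathfrak m$'' is $\Sigma_2$ in $\mathfrak m$, since it can be verified in a sufficiently large rank. So any set of size $\mathfrak m$ is transfinitely ambiguous.

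Proposition \ref{prop:lowermeas} leads from (2) to (3).
\end{proof}

\section{What all models of NF have in common}

Fix any model of TST + Amb, and let $X_n$ be its type $n$. Nothing in this section depends on \cite{hw} or on large cardinals.

As is customary, we identify the size of a set with the size of its set of singletons, and likewise for order types. Any finitely many sets can then be compared in a common type, and $|X_{n+1}|=2^{|X_n|}$. The indices $k,m,n$ are numbers of the metatheory. Each argument below involves finitely many types and is carried out in the model. A statement about $X_n$ whose quantifiers are bounded by a fixed number of further power sets is a sentence of TST, so its truth value does not depend on $n$. For example, Infinity and Quine's ordered pair \cite{pair} give $X_n\times X_n\preceq X_n$ for large $n$, hence for all $n$.

Put
$$\theta_n=\aleph(X_n),\qquad\theta^*_n=\aleph^*(X_n),\qquad F_k(\alpha)=\aleph(\Pow^k(\alpha)),$$
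where $k\geq1$ and $\alpha$ is an aleph. Each $F_k$ is nondecreasing and satisfies $\alpha<F_k(\alpha)$. By (\ref{eq:hartogs}), $F_l(F_k(\alpha))\leq F_{k+l+3}(\alpha)$.

\subsection{The gap theorem}

\begin{lemma}\label{lem:fast}
$F_k(\theta_n)<\theta_{n+1}$ for all $k$ and $n$.
\end{lemma}

\begin{proof}
Write $F$ for $F_k$. Call an aleph $\beta\leq\theta$ a \emph{start} for the aleph $\theta$ if there is a sequence $\beta=\beta_0<\cdots<\beta_r$, finite in the sense of the model, such that $\beta_{i+1}=F(\beta_i)$ and $\beta_r$ is the first term which is at least $\theta$. The aleph $\theta$ is a start for itself. Let $h(\theta)$ be the number $r$ associated with the least start. All the terms are at most $F(\theta)$, so these definitions involve a bounded number of types. Hence the parity of $h(\theta_n)$ does not depend on $n$.

Suppose that $\theta_{n+1}\leq F(\theta_n)$ for one $n$, and therefore for all $n$. A start for $\theta_n$ is then a start for $\theta_{n+1}$, with at most one further step needed. So the least start for $\theta_{n+1}$ is at most $\theta_n$, and truncating its sequence shows it to be a start for $\theta_n$. The two least starts therefore coincide, and $h(\theta_{n+1})$ is $h(\theta_n)$ or $h(\theta_n)+1$. By parity it is $h(\theta_n)$.

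Thus the last term $\beta_r$ of the sequence for $\theta_0$ is at least $\theta_n$ for every $n$. But (\ref{eq:hartogs}) gives $\beta_r\leq F(\theta_0)\leq\theta_{k+3}<\theta_{k+6}$.
\end{proof}

\begin{lemma}\label{lem:ineq}
For infinite sets $A$ and $B$:
\begin{enumerate}
\item $\aleph(\Pow(A))\leq F_2(\aleph^*(A\times A))$;
\item $\aleph^*(A\times B)\leq\max(\aleph^*(A),\aleph^*(B))^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\langle A_\xi:\xi<\eta\rangle$ be distinct subsets of $A$. For $a\in A$ put $t(a)=\{\xi:a\in A_\xi\}$, and let
$$\Sigma=\{\min(t(a)\mathbin\triangle t(b)):a,b\in A,\ t(a)\neq t(b)\}.$$
Then $\Sigma$ is a well-ordered set with $\Sigma\preceq^*A\times A$, and $t(a)\cap\Sigma$ determines $t(a)$. Therefore $A_\xi$ can be recovered from $\{t(a)\cap\Sigma:a\in A_\xi\}$. So $\eta\preceq\Pow^2(\Sigma)$, which gives $\eta<F_2(\aleph^*(A\times A))$.

(2) Let $g$ map $A\times B$ onto an ordinal $\eta$. Each set $g[\{a\}\times B]$ has order type less than $\aleph^*(B)$. For $\xi<\aleph^*(B)$, let $S_\xi$ be the set of the $\xi$th elements of these sets, as $a$ varies. The $S_\xi$ cover $\eta$, and each has order type less than $\aleph^*(A)$. Hence $\eta\preceq\aleph^*(A)\times\aleph^*(B)$.
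\end{proof}

\begin{theorem}[gap theorem]\label{thm:gap}
For all $k$ and $n$,
$$F_k(\theta_n)<\theta^*_n\leq\theta_{n+1}\leq F_2(\theta^*_n).$$
Consequently $F_k(\theta^*_n)<\theta^*_{n+1}$.
\end{theorem}

\begin{proof}
The second inequality is (\ref{eq:hartogs}). The third follows from lemma \ref{lem:ineq}(1), since $X_n\times X_n\preceq X_n$. If $\theta^*_n\leq F_k(\theta_n)$, the third gives $\theta_{n+1}\leq F_{k+5}(\theta_n)$, contrary to lemma \ref{lem:fast}. This proves the first. Finally, $F_k(\theta^*_n)\leq F_k(\theta_{n+1})<\theta^*_{n+1}$.
\end{proof}

\subsection{Choice principles which NF refutes}

\begin{proof}[Proof of theorem \ref{thm:choice}]
By ambiguity, a principle which holds at one type holds at all of them.

(1) and (2). By theorem \ref{thm:gap}, $X_n$ maps onto $\theta_n$, and by definition $\theta_n\not\preceq X_n$. So the Partition Principle fails. The fibres of the surjection form a well-ordered family with no transversal.

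(3) Suppose that $X_n\preceq\Pow^k(W)$ with $W$ well-orderable. Choose $m\geq n$ such that $W\preceq X_m$, so that $|W|<\theta_m$. Then
$$\theta_{m+1}=\aleph(\Pow^{m+1-n}(X_n))\leq F_{k+m+1-n}(\theta_m),$$
contrary to lemma \ref{lem:fast}.

(4) Suppose that $X_0$ is partitioned into nonempty finite sets $C_\alpha$ ($\alpha<\eta$), and $X_1=\Pow(X_0)$ into nonempty finite sets $D_\beta$ ($\beta<\zeta$). Both ordinals are infinite, and $\eta<\theta^*_0$. For finite $e\subseteq\eta$, put
$$C_e=\bigcup_{\alpha\in e}C_\alpha,\qquad D_\beta^e=\{A\cap C_e:A\in D_\beta\}.$$
For fixed $e$, the sets $D^e_\beta$ take finitely many values. Number these in order of first occurrence, and let $n_e(\beta)$ be the number of $D^e_\beta$.

If $\beta\neq\beta'$, some $C_e$ separates all the members of the finite set $D_\beta\cup D_{\beta'}$, and then $n_e(\beta)\neq n_e(\beta')$. So $\zeta$ injects into the set of functions from $[\eta]^{<\omega}$ to $\omega$, and hence into $\Pow(\eta)$. Thus $\zeta<F_1(\theta^*_0)$. An ordinal onto which $X_1$ maps is a union of $\zeta$ finite sets of ordinals, so it has size at most $|\zeta|$. It follows that $\theta^*_1\leq F_1(\theta^*_0)$, contrary to theorem \ref{thm:gap}.

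(5) Suppose that for each $n$ we have $X_{n+1}\preceq^*W\times X_n$ for some well-orderable $W$. Composing three such maps gives a surjection from $W\times X_0$ onto $X_3$, with $W$ well-ordered. Keep only those $w\in W$ which are the least first coordinate of a preimage of some element of $X_3$. Then $W\preceq^*X_3$, so $|W|<\theta^*_3$.

Now $X_4\preceq\Pow(W\times X_0)$, and the latter is the set of functions from $W$ to $X_1$. Such a function is determined by the equivalence relation it induces on $W$, together with the list of its distinct values in order of first occurrence. That list is a well-ordering of a subset of $X_1$, and is coded by its set of initial segments, an element of $X_3$. Therefore
$$X_4\preceq\Pow(W\times W)\times X_3.$$
Since $W\times W\preceq\theta^*_3$, (\ref{eq:hartogs}) gives $\aleph^*(\Pow(W\times W))\leq F_2(\theta^*_3)$. By lemma \ref{lem:ineq}(2), $\theta^*_4\leq F_2(\theta^*_3)^+\leq F_6(\theta^*_3)$, contrary to theorem \ref{thm:gap}.
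\end{proof}

\begin{remark}
The set $X_n$ and the disjoint union $X_n\sqcup\theta_n$ map onto each other, although the first is strictly smaller. So NF also refutes the dual Schr\"oder--Bernstein theorem and the weak partition principle.
\end{remark}

\section{Conclusions and questions}

\subsection{An intended interpretation}

Theorem \ref{thm:finite} gives Quine's proposal a standard semantics. In our model of ZF there is a set $X$ such that the true theory of $\Nat(X)$ is the stratified part of a complete extension of NF. The consistency of NF needs no large cardinal, by \cite{hw}, while the existence of such a set does. Continuing the types into the transfinite raises the strength to a measurable cardinal. By theorem \ref{thm:measurable}, it rises no further if we allow all set-theoretic properties of a fixed complexity.

\subsection{Models of NF in general}

Theorems \ref{thm:gap} and \ref{thm:choice} do not classify the models of NF, but they constrain any construction of one. Each type must be partitioned into a well-ordered family of pieces which is far too long to have a transversal. No type can be generated from the previous type together with ordinals. Well-ordered choice cannot be replaced by countable choice in theorem \ref{thm:choice}, since dependent choice can hold in the models of \cite[\S5.1]{hw}.

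\subsection{Two questions}

Is it consistent with ZF, relative to any large cardinal hypothesis, that there is an elementary embedding from $\Nat(X)$ into $\Nat(\Pow(X))$? We have obtained elementary equivalence, but our construction does not place an embedding in $N$.

Is it consistent with NF that the universe is the union of a well-ordered family of countable sets? The proof of theorem \ref{thm:choice}(4) uses the fact that a finite family of sets is determined by its traces on finite sets, and this fails for countable families.

\end{document}
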